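\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\pom}{\partial\Omega}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H^{n-1}}
\newcommand{\cW}{\mathcal W}
\newcommand{\sK}{\mathsf K}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\DKP}{\mathrm{DKP}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\1}{\mathbf 1}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
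\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Stability of the $L^p$ Dirichlet problem in rough open sets]{Stability of the $L^p$ Dirichlet problem under small bi-Lipschitz transformations of open sets with Ahlfors regular boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feneuil, Li and Zhuge proved that solvability of the $L^p$ Dirichlet problem for the Laplacian in a Lipschitz graph domain survives, with the same $p$, any deformation $\Phi$ for which $\epsilon=\|\nabla\Phi-I\|_\infty$ is small. We prove this for every open set with Ahlfors regular boundary, with no graph, corkscrew or connectivity assumption. The critical exponent moves by $O(\epsilon)$, which is the optimal rate, and the result extends to Dahlberg--Kenig--Pipher operators with large constants. We also show that stability fails, even for a fixed Lipschitz graph domain, if one only assumes that the bi-Lipschitz constant of $\Phi$ is close to $1$. The main tool is a reverse H\"older inequality of exponent $c/\epsilon$ between the two elliptic measures, which passes from subdomains to the whole set.
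\end{abstract}

\maketitle

\noindent{\bf Keywords:} $L^p$ Dirichlet problem, elliptic measure, bi-Lipschitz maps, Ahlfors regular boundary, DKP operators, big pieces.

\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}
Let $\om\subset\R^n$, $n\ge2$, be an open set with Ahlfors regular boundary. This is the usual general framework for the Dirichlet problem with data in $L^p$, written $(D)_p$ (Definition~\ref{def.Dp}). The exponents for which $(D)_p$ is solvable for the Laplacian form an interval $(p_*(\om),\infty)$, possibly empty. Under a corkscrew condition, the sets with $p_*(\om)<\infty$ are described geometrically in \cite{AHMMT}. The value of the \emph{critical exponent} $p_*(\om)$ is a much finer quantity.

Feneuil, Li and Zhuge \cite{FLZ} asked which perturbations of a domain preserve $(D)_p$ for a given $p$. They proved that if $(D)_p$ is solvable in the domain $\om_0$ above a Lipschitz graph, then it is solvable in $\Phi(\om_0)$ when $\|\nabla\Phi-I\|_\infty$ is small enough. They suggested that this might extend to domains not given by graphs and to Dahlberg--Kenig--Pipher (DKP) operators.

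\begin{question}
In which open sets is $(D)_p$ stable? How fast can $p_*$ move? Is it enough that the bi-Lipschitz constant of $\Phi$ be close to $1$?
\end{question}

Our main theorem answers the first two questions.

\begin{theorem}\label{MainTh}
Let $\om_0\subset\R^n$, $n\ge2$, be an open set with Ahlfors regular boundary in which $(D)_{p_0}$ is solvable for the Laplacian, for some $p_0\in(1,\infty)$. There is $K\ge2$ such that the following holds. If $\Phi:\R^n\to\R^n$ is Lipschitz, $\epsilon:=\|\nabla\Phi-I\|_\infty\le1/K$, and $\om:=\Phi(\om_0)$, then
\begin{enumerate}[(i)]
\item $(D)_{p_0}$ is solvable for the Laplacian in $\om$;
\item $(1+K\epsilon)^{-1}\,p_*(\om_0)\le p_*(\om)\le(1+K\epsilon)\,p_*(\om_0)$.
\end{enumerate}
Here $K$ depends only on $n$, the Ahlfors regularity constant, $p_0$, and the constant in $(D)_{p_0}$.
\end{theorem}

\begin{remark}
For a Lipschitz graph domain we may take $p_0=2$ by Dahlberg's theorem \cite{Dah77}, and then $K$ depends only on $n$ and the Lipschitz constant. By (ii), $(D)_p$ is preserved as soon as $K\epsilon<\min\{1,\,p/p_*(\om_0)-1\}$. The threshold in \cite{FLZ} is not explicit, and it depends on the reverse H\"older constant attached to $p$.
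\end{remark}

\begin{remark}\label{rm.sharp}
The linear rate in (ii) is optimal. The map $\Phi(x,t)=(x,t-\epsilon|x_1|)$ sends the half-space, where $p_*=1$, to a wedge of opening $\vartheta=\pi+2\arctan\epsilon$. The Poisson kernel of the wedge with pole at infinity is a multiple of $|x_1|^{\pi/\vartheta-1}$, so its critical exponent is $\vartheta/\pi=1+\frac2\pi\arctan\epsilon$.
\end{remark}

Theorem~\ref{MainTh} comes from a direct comparison of elliptic measures, in which the coefficients may move as well. The DKP norm and the class $\cA(\om_0,M)$ of real, possibly non-symmetric, DKP matrices with constant $M$ are given in Definition~\ref{def.CM}.

\begin{theorem}\label{ThMeasure}
Let $\om_0$ be as in Theorem~\ref{MainTh}, and assume that $\om_0$ is bounded or that $\pom_0$ is unbounded. For each $M\ge1$ there is $K$, which now depends also on $M$, with the following property. Suppose that $A_0,A_1\in\cA(\om_0,M)$ and
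\[
\|A_1-A_0\|_{\DKP(\om_0)}+\|\nabla\Phi-I\|_\infty\le\epsilon,\qquad 0<\epsilon\le 1/(2K).
\]
Let $\omega_0^X$ be the elliptic measure of $L_0=-\diver A_0\nabla$ in $\om_0$. Let $\omega_1^X$ be the pull-back by $\Phi$ of the elliptic measure of $L_1=-\diver(A_1\circ\Phi^{-1})\nabla$ in $\Phi(\om_0)$ with pole $\Phi(X)$. Then for every $X\in\om_0$ these measures are mutually absolutely continuous, and
\begin{equation}\label{eq.main}
\int\Big(\frac{d\omega_1^X}{d\omega_0^X}\Big)^qd\omega_0^X\le2,\qquad
\int\Big(\frac{d\omega_0^X}{d\omega_1^X}\Big)^qd\omega_1^X\le2,\qquad q=\frac1{K\epsilon}.
\end{equation}
The critical exponents of $L_0$ and $L_1$ are finite, and each is at most $1+2K\epsilon$ times the other.
\end{theorem}

For a convex base domain the constant depends only on the dimension.

\begin{corollary}\label{MainCor}
There is $K_n$, depending only on $n$, such that if $\om_0$ is a bounded convex domain or a convex Lipschitz graph domain, and $\epsilon=\|\nabla\Phi-I\|_\infty\le1/K_n$, then $(D)_p$ is solvable for the Laplacian in $\Phi(\om_0)$ for all $p>1+K_n\epsilon$.
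\end{corollary}

The answer to the third question is negative.

\begin{theorem}\label{ThCounter}
Let $n\ge2$ and let $p>1$ be close enough to $1$. There is a Lipschitz graph domain $\om_0\subset\R^n$, in which $(D)_p$ is solvable for the Laplacian, with the following property. For every $\epsilon>0$ there is a homeomorphism $\Phi$ of $\R^n$ such that
\[
(1+\epsilon)^{-1}|X-Y|\le|\Phi(X)-\Phi(Y)|\le(1+\epsilon)|X-Y|\qquad\text{for }X,Y\in\R^n,
\]
and $\Phi(\om_0)$ is a Lipschitz graph domain in which $(D)_p$ is not solvable.
\end{theorem}

\subsection{Earlier methods and their limits}
Small perturbations of flat boundaries and of constant coefficients are well understood; see \cite{KT97,DPP07,DLM23}. To treat a large Lipschitz constant, \cite{FLZ} builds a change of variables from the field $\nabla G/|\nabla G|$, where $G$ is the Green function with pole at infinity. The pulled-back Laplacian is then a small Carleson perturbation of an operator with the same Green function, and the perturbation theorem of \cite{CHM} applies. Feneuil and Li \cite{FL} later used this change of variables for the Poisson--Neumann problem, again in Lipschitz domains. For that problem they also treat, in chord-arc domains, small DKP perturbations of the Laplacian that satisfy $(A-I)\nabla G=0$.

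This approach uses the graph to smooth $\Phi$ and to ensure that $\nabla G\ne0$. It also uses Harnack chains, so that one Green function controls all poles. Neither is available in Theorem~\ref{MainTh}. Without a corkscrew condition, even the geometric characterization of \cite{AHMMT} fails; see Appendix~A of that paper.

The standard way to reach rough sets is through big pieces of good subdomains and the maximum principle \cite{JK82,DJ90}. It yields $(D)_p$ for some large $p$, but it loses the exponent, which is what we need to keep.

\subsection{Main ideas of the proof}
We apply the method of big pieces to the relative inequality \eqref{eq.main} rather than to $(D)_p$. The exponent $q$ is of order $1/\epsilon$, so we can afford to lose a constant factor in it. Lemma~\ref{lem.transfer} shows that this is all one loses. Its proof applies H\"older's inequality to a quotient of solutions, in the spirit of Khasminskii's lemma, and needs no connectivity. With the geometric theorems of \cite{DJ90,AHMMT} and a sawtooth construction, it takes us from Lipschitz domains to chord-arc domains, then to sets with corkscrew balls, and finally to the general case.

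In a Lipschitz domain we need \eqref{eq.main} with the linear rate. As in \cite{FLZ}, the aim is to match the Green functions of the two operators. We use an ordinary smoothing of $\Phi$ and correct the Green function instead, by a scalar factor and an antisymmetric matrix. Similar normalizations are familiar from the half-space theory \cite{KP01,DPP07}, and the error is controlled by an estimate of David, Li and Mayboroda \cite{DLM22}. We absorb the error using the exponential of a bounded subsolution, as in Uchiyama's proof of the Carleson embedding theorem.

For Theorem~\ref{ThCounter}, we observe that the reflection of a graph with small Zygmund norm extends to an almost isometry that keeps the upper side up. The Poisson kernels of the two sides of such a graph can have different integrability.

Two limits of the results should be noted. Theorem~\ref{ThMeasure} assumes solvability for the Laplacian, for some exponent, and not merely for $L_0$. Theorem~\ref{ThCounter} is proved only for $p$ near $1$.

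\section{Preliminaries}

\subsection{Notation and definitions}
For an open set $D$ we write $\delta(X)=\delta_D(X)=\dist(X,\partial D)$ and $\sigma=\cH|_{\partial D}$. Matrices carry the operator norm, and $\nabla\Phi=(\partial_k\Phi_i)_{ik}$. By the contraction principle, a Lipschitz map with $\|\nabla\Phi-I\|_\infty\le1/2$ is a bi-Lipschitz homeomorphism of $\R^n$. The conjugate exponent of $p$ is $p'$.

\begin{definition}
A closed set $\Sigma$ of positive diameter is \emph{Ahlfors regular} if $\cH(\Sigma\cap B(x,r))\approx r^{n-1}$ for $x\in\Sigma$ and $0<r<\diam\Sigma$. An open set $\om$ is \emph{admissible} if $\pom$ is Ahlfors regular and either $\om$ is bounded or $\pom$ is unbounded. It satisfies the \emph{corkscrew condition} if $\om\cap B(x,r)$ contains a ball of radius $cr$ for all $x\in\pom$ and $0<r<\diam\pom$.

A \emph{chord-arc domain} is an NTA domain \cite{JK82} with Ahlfors regular boundary. A bounded domain $D$ is \emph{Lipschitz with character} $\Lambda$ if, in each ball of radius $\diam D/\Lambda$ centered on $\partial D$, it coincides after a rotation with the region above a $\Lambda$-Lipschitz graph.
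\end{definition}

If $\pom$ is Ahlfors regular, $x\in\pom$, $r\lesssim\diam\pom$ and $0<s<1$, a covering argument gives
\begin{equation}\label{eq.thin}
|\{Y\in B(x,r):\dist(Y,\pom)<sr\}|\le Csr^n.
\end{equation}

\begin{definition}\label{def.CM}
For $f$ defined on an open set $D$, let $f^*(X)$ be the essential supremum of $|f|$ on $B(X,\delta(X)/4)$, and set
\[
\|f\|_{\CM(D)}=\|f\|_\infty+\sup_{x\in\partial D,\,r>0}\Big(r^{1-n}\int_{B(x,r)\cap D}|f|^2\,\frac{dX}{\delta}\Big)^{1/2}.
\]
If $f$ is locally Lipschitz, set $\|f\|_{\DKP(D)}=\|f\|_\infty+\|(\delta\nabla f)^*\|_{\CM(D)}$. The class $\cA(D,M)$ consists of the real matrix functions $A$ with $\|A\|_{\DKP(D)}\le M$ and $A\xi\cdot\xi\ge M^{-1}|\xi|^2$.
\end{definition}

The class $\cA(D,M)$ is convex and contains $I$. Replacing $1/4$ by another number in $(0,1)$ gives an equivalent norm. Hence DKP norms change by a bounded factor under composition with a bi-Lipschitz map of $\R^n$. We have $\|fg\|_{\DKP}\le\|f\|_{\DKP}\|g\|_{\DKP}$, and
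\begin{equation}\label{eq.restrict}
\|f\|_{\DKP(D')}\le C_n\|f\|_{\DKP(D)}\qquad\text{if }D'\subset D.
\end{equation}
To check \eqref{eq.restrict} on a ball $B(x,r)$ with $x\in\partial D'$, use $\delta_{D'}\le\delta_D$ if $\dist(x,\partial D)\le2r$. Otherwise use $|\nabla f|\lesssim\|f\|_{\DKP(D)}/r$ and $\delta_{D'}\le r$.

We call an open set \emph{regular} if it is a union of components of an admissible set. Let $D$ be regular and let $L=-\diver A\nabla$ be uniformly elliptic with real bounded coefficients. Each bounded continuous $f$ on $\partial D$ has a unique bounded extension $u_f\in C(\overline D)$ with $Lu_f=0$. It is given by $u_f(X)=\int f\,d\omega^X_{A,D}$, where the elliptic measure $\omega^X_{A,D}$ is a probability measure. The maximum principle holds for bounded subsolutions. If $D$ is admissible, then
\begin{equation}\label{eq.Bourgain}
\omega^X\big(B(X,2\delta(X))\big)\ge c,\qquad
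\omega^X\big(\partial D\setminus B(X,R\delta(X))\big)\le CR^{-\alpha}\quad(R\ge1).
\end{equation}
These are standard consequences of the capacity density condition; see \cite{Bou87,HKM,HL18}.

For a bi-Lipschitz map $\Phi$, put
\[
A^\Phi=|\det\nabla\Phi|\,(\nabla\Phi)^{-1}A\,(\nabla\Phi)^{-T}.
\]
A function $u$ is a solution for $A\circ\Phi^{-1}$ in $\Phi(D)$ if and only if $u\circ\Phi$ is a solution for $A^\Phi$ in $D$. So the measure $\omega_1^X$ of Theorem~\ref{ThMeasure} is the elliptic measure of $A_1^\Phi$ in $\om_0$.

\begin{definition}\label{def.Dp}
For $x\in\pom$ and $a>1$, let $\gamma_a(x)=\{Y\in\om:|Y-x|<a\delta(Y)\}$ and $N_au(x)=\sup_{\gamma_a(x)}|u|$, with $\sup\emptyset=0$. Write $N=N_2$. We say that $(D)_p$ is \emph{solvable} if $\|Nu_f\|_{L^p(\sigma)}\le C\|f\|_{L^p(\sigma)}$ for all $f\in C_c(\pom)$, where $u_f(X)=\int f\,d\omega^X$. The critical exponent is the infimum of such $p>1$.
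\end{definition}

\subsection{Some facts about $(D)_p$}
In this subsection $\om$ is admissible. The two lemmas are essentially known (see \cite{HL18,MT24}). We include the proofs to make clear that no corkscrew condition is used.

\begin{lemma}\label{lem.local}
Let $B=B(x,r)$ with $x\in\pom$. Let $f\ge0$ be a bounded Borel function that vanishes outside $B$, and let $u(Z)=\int f\,d\omega^Z$. Then
\[
u(Z)\le C\,\omega^Z(6B)\,r^{-n}\int_{3B\cap\om}u\qquad\text{for }Z\in\om\setminus2B.
\]
\end{lemma}
\begin{proof}
Let $Y\in\om\cap\partial(2B)$. The extension of $u$ by zero is a subsolution in $B(Y,r)$, so $u(Y)\le Cr^{-n}\int_{3B\cap\om}u$. Also $\omega^Y(6B)\ge c$ by \eqref{eq.Bourgain}. Apply the maximum principle in $\om\setminus\overline{2B}$.
\end{proof}

\begin{lemma}\label{lem.open}
Suppose that $(D)_p$ is solvable for $L$. Then $d\omega^Y=k^Yd\sigma$, with
\begin{equation}\label{eq.kernel}
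\|k^Y\|_{L^{p'}(\sigma)}\le C\delta(Y)^{-(n-1)/p}.
\end{equation}
Moreover, there is $s\in(1,p)$ such that $N_au_f\le C_a(\mathcal M|f|^s)^{1/s}$ for all $a>1$, where $\mathcal M$ is the Hardy--Littlewood maximal operator of $\sigma$. The number $s$ and the constants depend only on $n$, $p$, and the constants of ellipticity, Ahlfors regularity and $(D)_p$.
\end{lemma}
\begin{proof}
We have $|u_f(Y)|\le Nu_f$ on $\pom\cap B(Y,2\delta(Y))$, a set of measure comparable to $\delta(Y)^{n-1}$. This gives \eqref{eq.kernel}. By Fubini's theorem it also gives $\int_{3B\cap\om}|u_f|\le Cr\int_{9B}Nu_f\,d\sigma$, for $B$ as in Lemma~\ref{lem.local}. That lemma and duality now yield, for $r\lesssim\diam\pom$,
\[
\Big(\fint_B(k^Z)^{p'}d\sigma\Big)^{1/p'}\le C\fint_{6B}k^Zd\sigma\qquad\text{if }Z\notin2B.
\]
By the local Gehring lemma for doubling measures \cite[Theorem 3.3]{ZG05}, there are $s\in(1,p)$ and $\lambda>1$ such that $(\fint_B(k^Z)^{s'})^{1/s'}\le C\fint_{\lambda B}k^Z$ whenever $Z\notin2\lambda B$.

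Let $Z\in\gamma_a(x)$. Cover $\pom$ by balls $B_i=B(y_i,|y_i-Z|/(4\lambda))$, $y_i\in\pom$, such that the balls $\lambda B_i$ have bounded overlap. Since $x\in C_aB_i$,
\[
|u_f(Z)|\le C\sum_i\Big(\fint_{B_i}|f|^sd\sigma\Big)^{1/s}\omega^Z(\lambda B_i)\le C_a\big(\mathcal M|f|^s(x)\big)^{1/s}.\qedhere
\]
\end{proof}

By \eqref{eq.kernel}, solvability of $(D)_p$ for the Laplacian implies that harmonic measure satisfies, with $\theta=1/p$,
\begin{equation}\label{AC}
\omega^X(E)\le C\Big(\frac{\sigma(E)}{\delta(X)^{n-1}}\Big)^{\theta}\qquad\text{for all }X\in\om\text{ and all Borel }E\subset\pom.
\end{equation}
We use the following geometric results for harmonic measure. All of them are quantitative.

\begin{theorem}[\cite{DJ90,Sem90}]\label{ThDJ}
Let $D$ be a bounded chord-arc domain.
\begin{enumerate}[(i)]
\item For $x\in\partial D$ and $r<\diam D$ there is a Lipschitz domain $D'\subset D\cap B(x,r)$, of bounded character, with $\cH(\partial D'\cap\partial D)\ge cr^{n-1}$.
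\item If $\delta(X)\gtrsim\diam D$, $E\subset\partial D$ and $\cH(E)\gtrsim(\diam D)^{n-1}$, then $\omega_D^X(E)\gtrsim1$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{AHMMT}]\label{ThAHMMT}
Let $\om$ be admissible, not necessarily connected, and satisfy the corkscrew condition and \eqref{AC} for some $\theta\in(0,1]$. Then each $X\in\om$ lies in a chord-arc domain $D\subset\om$, with uniform constants, such that $\delta_D(X)\approx\diam D\approx\delta_\om(X)$ and $\cH(\partial D\cap\pom)\gtrsim\delta_\om(X)^{n-1}$.
\end{theorem}

The hypothesis in \cite{AHMMT} is the weak-$A_\infty$ condition: there is $\theta'>0$ such that $\omega^Z(E)\le C(\sigma(E)/r^{n-1})^{\theta'}\omega^Z(2B)$ whenever $B=B(x,r)$ is centered on $\pom$, $r<\diam\pom/4$, $E\subset B$ and $Z\notin4B$. It follows from \eqref{AC}. Indeed, let $m=\sigma(E)/r^{n-1}$, which we may assume lies in $(0,1)$. Use \eqref{eq.thin} where $\delta<m^{1/n}r$ and \eqref{AC} elsewhere, to get $r^{-n}\int_{3B\cap\om}\omega^Y(E)\,dY\le Cm^{\theta/n}$. Then apply Lemma~\ref{lem.local} to a bounded number of balls of radius $r/6$ that are centered in $B\cap\pom$ and cover it.

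\subsection{Estimates for the Green function}

\begin{theorem}[{\cite[Theorem 2.6]{KP01}}]\label{ThKP}
If $D$ is a bounded Lipschitz domain with character $\Lambda$ and $A\in\cA(D,M)$, then $(D)_p$ is solvable for some $p<\infty$. The exponent and the constant depend only on $n$, $\Lambda$ and $M$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.13]{DLM22}}]\label{ThDLM}
Let $A\in\cA(\R^n_+,M)$ and let $B_0$ be a ball centered on $\partial\R^n_+$. Let $u$ be a positive solution in $B_0\cap\R^n_+$ that vanishes on $B_0\cap\partial\R^n_+$. For every ball $B\subset\frac18B_0$ of radius $r$ centered on $\partial\R^n_+$,
\[
\int_{B\cap\R^n_+}\frac{|\nabla_xu|^2}{u^2}\,t\,dx\,dt\le C(n,M)\,r^{n-1}.
\]
\end{theorem}

In \cite{DLM22} this is stated as a Carleson estimate, with respect to $dx\,dr/r$, for the quotient of $\inf_\lambda\fint_T|\nabla(u-\lambda t)|^2$ by $\fint_T|\nabla u|^2$, where $T=B((x,0),r)\cap\R^n_+$. The denominator is comparable to $u(x,r)^2/r^2$, so Harnack's inequality and Fubini's theorem give the form above.

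We write $G_A(X,Y)$ for the Green function, normalized so that $\int G_A(\cdot,Y)f(Y)\,dY$ solves $-\diver A\nabla u=f$.

\begin{lemma}\label{lem.potential}
Let $D$ and $A$ be as in Theorem~\ref{ThKP}. Then
\[
\sup_{X\in D}\int_DG_A(X,Y)\frac{\beta(Y)^2}{\delta(Y)^2}\,dY\le C(n,\Lambda,M)\,\|\beta\|^2_{\CM(D)}.
\]
\end{lemma}
\begin{proof}
Assume $\|\beta\|_{\CM(D)}=1$. We use the classical boundary estimates of \cite{CFMS}; see \cite{KKPT} for non-symmetric matrices. First we show that the integral over $B(X,\lambda\delta(X))$ is at most $C_\lambda$.

The ball $B(X,\delta(X)/2)$ contributes a bounded amount, because $\beta$ is bounded. Outside this ball, $G_A(X,Y)\le C\delta(Y)^{2-n}\omega^X(B(Y,2\delta(Y)))$. Put $R=10\lambda\delta(X)$. By Fubini's theorem, the rest of the integral is at most
\[
C\int_{B(X,R)\cap\partial D}S\,d\omega^X,\qquad S(y)=\int_{\gamma_2(y)\cap B(y,R)}\beta^2\delta^{-n}.
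\]
The Carleson condition gives $\int_{B(X,R)}S^p\,d\sigma\le C_pR^{n-1}$ for every $p<\infty$ \cite[Theorem 3]{CMS}. Theorem~\ref{ThKP} and \eqref{eq.kernel} then give the bound $C_\lambda$.

Now consider a shell $R\le|Y-X|<2R$ that meets $D$, where $R=2^j\delta(X)$ and $j$ is larger than a fixed constant. By boundary H\"older continuity and the Carleson estimate, $G_A(X,Y)\le C2^{-j\alpha}G_A(X_j,Y)$ on the shell, for a point $X_j\in B(X,R/2)$ with $\delta(X_j)\approx R$. Apply the first part at $X_j$ and sum over $j$.
\end{proof}

\section{Comparison of elliptic measures---the core of the argument}

\subsection{The stability property}
For probability measures $P_0,P_1$ and $q>1$, let $R_q(P_1|P_0)=\int(dP_1/dP_0)^qdP_0$, with the value $+\infty$ if $P_1\not\ll P_0$. By duality, $R_q(P_1|P_0)\le R$ if and only if
\begin{equation}\label{eq.dual}
\int f\,dP_1\le R^{1/q}\Big(\int f^{q'}dP_0\Big)^{1/q'}\qquad\text{for all }f\ge0.
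\end{equation}
It suffices to test bounded smooth $f$ with positive infimum. By Jensen's inequality,
\begin{equation}\label{eq.Jensen}
1\le R_{\theta q}\le R_q^\theta\qquad\text{for }1/q<\theta\le1.
\end{equation}

\begin{definition}\label{def.stable}
Let $D$ be regular. An \emph{$(M,\epsilon)$-perturbation} on $D$ is a triple $(A_0,A_1,\Phi)$ with $A_0,A_1\in\cA(D,M)$ and $\|A_1-A_0\|_{\DKP(D)}+\|\nabla\Phi-I\|_\infty\le\epsilon$. Given $\sK:[1,\infty)\to[1,\infty)$, we say that $D$ is \emph{$\sK$-stable at} $X\in D$ if
\[
R_q\big(\omega^X_{A_1^\Phi,D}\,\big|\,\omega^X_{A_0,D}\big)\le2,\qquad q=\frac1{\sK(M)\epsilon},
\]
for all $M\ge1$, all $0<\epsilon\le1/(2\sK(M))$, and all $(M,\epsilon)$-perturbations on $D$.
\end{definition}

By \eqref{eq.Jensen}, a bound $C(M)$ in place of $2$ would only change $\sK$.

\begin{lemma}\label{lem.segment}
Let $D$ be $\sK$-stable at $X$ and let $A\in\cA(D,M)$. If $\omega^X_{I,D}(E)\ge c$, then $\omega^X_{A,D}(E)\ge c_1(c,M,\sK)>0$.
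\end{lemma}
\begin{proof}
Cut the segment from $I$ to $A$ into $\lceil4M\sK(M)\rceil$ equal steps. If $\omega$ and $\omega'$ belong to consecutive matrices, then $R_2(\omega|\omega')\le2$. Hence $\omega'(E)\ge\omega(E)^2/2$ by \eqref{eq.dual}. Iterate.
\end{proof}

\subsection{Lipschitz domains}

\begin{proposition}\label{prop.Lip}
Let $D$ be a bounded Lipschitz domain with character $\Lambda$, and let $X_0\in D$ satisfy $\delta(X_0)\ge\diam D/\Lambda$. Then $D$ is $\sK$-stable at $X_0$, where $\sK$ depends only on $n$ and $\Lambda$.
\end{proposition}

Throughout this subsection $\diam D=1$, and $(A_0,A_1,\Phi)$ is an $(M,\epsilon)$-perturbation on $D$. After a translation, $\Phi(X_0)=X_0$. Constants depend only on $n,\Lambda,M$, and $\epsilon$ is small in terms of them. Put $G=G_{A_0}(X_0,\cdot)$, and let $\omega_0$ and $\omega_1$ be the elliptic measures of $A_0$ and $A_1^\Phi$ in $D$ with pole $X_0$.

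Cover $\partial D$ by a bounded number of balls $B_1,\dots,B_J$, centered on $\partial D$, of small radius $r_0(n,\Lambda)$. Take a smooth non-negative partition of unity $\chi_0,\dots,\chi_J$ on $\overline D$, with $\supp\chi_j\subset2B_j$ for $j\ge1$ and $\supp\chi_0\subset D_*:=\{X\in D:\delta(X)\ge r_0/2\}$. Near $B_j$, the domain coincides in suitable coordinates with $D_j=\{t>g_j(x)\}$.

For a Lipschitz function $h$ on $\R^{n-1}$, let $Ph(x,t)=\varphi_t*h(x)$, where $\varphi$ is a smooth even mollifier. The entries of $t\nabla^2Ph$ have the form $\psi_t*\nabla h$ with $\int\psi=0$. This gives the standard estimate (see \cite{KP01})
\begin{equation}\label{eq.P}
\|\nabla Ph\|_{\DKP(\R^n_+)}\le C\|\nabla h\|_\infty.
\end{equation}
For a large constant $C_0$, the Ne\v cas--Kenig--Stein map $\Theta_j(x,t)=(x,C_0t+Pg_j(x,t))$ is bi-Lipschitz from $\R^n_+$ onto $D_j$. Let $t_j$ be the last coordinate of $\Theta_j^{-1}$. Set $\nu_j=\nabla t_j/|\nabla t_j|$ and $\nabla_j^{\rm tan}G=\nabla G-(\nu_j\cdot\nabla G)\nu_j$. Then
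\begin{equation}\label{eq.tan}
\|\nu_j\|_{\DKP(D_j)}\le C,\qquad
\Big\|\1_{2B_j}\,\frac{\delta\,\nabla_j^{\rm tan}G}{G}\Big\|_{\CM(D)}\le C.
\end{equation}
The first bound follows from \eqref{eq.P}. For the second, note that $|\nabla G|\le CG/\delta$ on $2B_j\cap D$ by the interior gradient estimate, and that $|\nabla_j^{\rm tan}G|\circ\Theta_j\le C|\nabla_x(G\circ\Theta_j)|$. In a half-ball of fixed size, $G\circ\Theta_j$ is a positive solution for the DKP matrix $(A_0^T\circ\Theta_j)^{\Theta_j}$. We extend this matrix to $\R^n_+$ by interpolating with $I$ through a smooth cut-off, and apply Theorem~\ref{ThDLM}.

\begin{lemma}\label{lem.cov}
There are $A,\wt A\in\cA(D,C)$ such that $\omega_1=\omega^{X_0}_{A,D}$ and
\[
\|\wt A-A_0\|_{\DKP(D)}+\|A-\wt A\|_{\CM(D)}\le C\epsilon.
\]
\end{lemma}
\begin{proof}
Let $h_j(x)=(\Phi-{\rm id})(x,g_j(x))$ and $V_j=(Ph_j)\circ\Theta_j^{-1}$. Define $V=\sum_{j\ge1}\chi_jV_j$ in $D$ and $V=\Phi-{\rm id}$ outside $D$. Then $V$ is continuous and $V(X_0)=0$. Since $|V_j|\le C\epsilon$ on $2B_j\cap D$, \eqref{eq.P} gives $\|\nabla V\|_{\DKP(D)}\le C\epsilon$. In particular $V$ is $C\epsilon$-Lipschitz on $\R^n$.

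So $\rho={\rm id}+V$ is a bi-Lipschitz homeomorphism of $\R^n$ that agrees with $\Phi$ at $X_0$ and outside $D$. Thus $\rho(D)=\Phi(D)$. Put $\Psi=\Phi^{-1}\circ\rho$, $A=(A_1\circ\Psi)^\rho$ and $\wt A=A_1^\rho$. The matrix $A$ is the pull-back of $A_1\circ\Phi^{-1}$ by $\rho$, so its elliptic measure at $X_0$ is $\omega_1$.

The bounds $A,\wt A\in\cA(D,C)$ and $\|\wt A-A_0\|_{\DKP(D)}\le C\epsilon$ follow from the estimate on $\nabla V$. Finally, $\Psi-{\rm id}$ is $C\epsilon$-Lipschitz and vanishes on $\partial D$, so $|\Psi(X)-X|\le C\epsilon\delta(X)$. Hence $|A-\wt A|\le C|A_1\circ\Psi-A_1|\le C\epsilon\,(\delta\nabla A_1)^*$.
\end{proof}

Let $\mathcal V=W^{1,2}(D)\cap C(\overline D)\cap C^1(D)$. The Riesz formula states that
\begin{equation}\label{eq.Riesz}
v(X_0)-\int v\,d\omega_0=\int_DA_0\nabla v\cdot\nabla G\qquad\text{for }v\in\mathcal V.
\end{equation}
The next lemma replaces $A_0$ by $A$ in this formula, up to an error of Carleson type.

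\begin{lemma}\label{lem.flux}
There are $\beta\ge0$, with $\|\beta\|_{\CM(D)}\le C$, and a function $\wt G\ge G/2$ such that, for all $v\in\mathcal V$,
\[
\Big|\int_DA\nabla v\cdot\nabla\wt G-\int_DA_0\nabla v\cdot\nabla G\Big|
\le C\epsilon\int_D\beta\,|\nabla v|\,\frac G\delta+C\epsilon\sup_{D_*}|\nabla v|.
\]
Moreover, $\wt G-\chi_0G$ is a non-negative element of $W^{1,2}_0(D)$.
\end{lemma}
\begin{proof}
For $j\ge1$, define on $2B_j\cap D$
\[
a_j=\frac{A_0\nu_j\cdot\nu_j}{\wt A\nu_j\cdot\nu_j},\qquad b_j=(a_j\wt A-A_0)^T\nu_j.
\]
Then $b_j\cdot\nu_j=0$ and $|a_j-1|+|b_j|\le C\epsilon$. Also
\[
|\nabla a_j|+|\nabla b_j|\le C|\nabla(\wt A-A_0)|+C\epsilon\big(|\nabla\wt A|+|\nabla\nu_j|\big).
\]
By Lemma~\ref{lem.cov} and \eqref{eq.tan}, the function
\[
\beta=\frac{|A-\wt A|}\epsilon+\sum_{j\ge1}\1_{2B_j}\,\delta\,\Big(1+\frac{|\nabla_j^{\rm tan}G|}G+|\nabla\nu_j|+\frac{|\nabla a_j|+|\nabla b_j|}\epsilon\Big)
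\]
has bounded $\CM(D)$ norm. Put $G_j=\chi_jG$ and $\wt G=G_0+\sum_{j\ge1}a_jG_j$. By Hardy's inequality, multiplication by a bounded function with gradient $O(1/\delta)$ preserves $W_0^{1,2}(D)$. This gives the last assertion.

We estimate each index separately. Since $\|\nabla G_0\|_{L^1}\le C$ and $|A-A_0|\le C\epsilon$, the index $j=0$ contributes at most $C\epsilon\sup_{D_*}|\nabla v|$.

Fix $j\ge1$ and write $a,b,\nu$ for $a_j,b_j,\nu_j$. We have $\nabla G_j=(\nu\cdot\nabla G_j)\nu+O(\beta G/\delta)$. Therefore
\begin{align*}
A^T\nabla(aG_j)-A_0^T\nabla G_j
&=(A-\wt A)^T\nabla(aG_j)+G_j\wt A^T\nabla a+(a\wt A-A_0)^T\nabla G_j\\
&=(\nu\cdot\nabla G_j)\,b+O(\epsilon\beta G/\delta).
\end{align*}
Consider the antisymmetric matrix $T=(b\nu^T-\nu b^T)G_j$, whose entries lie in $W^{1,2}_0(D)$, and the field $Z$ with components $Z_i=\sum_k\partial_kT_{ik}$. Because $b\cdot\nu=0$,
\[
Z=(\nu\cdot\nabla G_j)\,b-(b\cdot\nabla G_j)\,\nu+O(\epsilon\beta G/\delta)=(\nu\cdot\nabla G_j)\,b+O(\epsilon\beta G/\delta).
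\]
By antisymmetry and density, $\int_D\nabla v\cdot Z=0$. So the index $j$ contributes at most $C\epsilon\int\beta|\nabla v|G/\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Lip}]
Let $q=1/(K_1\epsilon)\ge2$, with $K_1$ large. Write $r=q'=1+\tau$, so that $K_1\epsilon\le\tau=1/(q-1)\le1$. Let $f$ be smooth and positive, and let $u\in\mathcal V$ be the solution for $A$ with data $f$. Thus $u(X_0)=\int f\,d\omega_1$.

\smallskip\noindent{\bf Step 1: a subsolution.}
For $k\ge1$ let $\beta_k=\beta\1_{\{\delta>1/k\}}$, and let $h\in W_0^{1,2}(D)$ solve $-\diver A\nabla h=\beta_k^2/\delta^2$. Then $h\in\mathcal V$. Lemma~\ref{lem.potential} gives $0\le h\le C$, and interior estimates give $|\nabla h|\le C$ on $D_*$, uniformly in $k$. Write $|\xi|_A^2=A\xi\cdot\xi$. The function $w=e^{-h}\le1$ satisfies
\[
\diver A\nabla w=w\big(\beta_k^2/\delta^2+|\nabla h|_A^2\big)\ge c\,\beta_k^2/\delta^2+|\nabla w|_A^2.
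\]
Set $\mu=\tau/8$, $v=u^re^{\mu(w-1)}\in\mathcal V$ and $U=\nabla u/u$. Then $\nabla v/v=rU+\mu\nabla w$, and
\begin{align*}
\frac{\diver A\nabla v}v&=-r|U|_A^2+\mu\diver A\nabla w+|rU+\mu\nabla w|_A^2\\
&\ge r\tau|U|_A^2-2r\mu|U|_A|\nabla w|_A+\mu|\nabla w|_A^2+c\mu\beta_k^2/\delta^2\\
&\ge\tfrac\tau2|U|_A^2+\tfrac\mu2|\nabla w|_A^2+c\mu\beta_k^2/\delta^2.
\end{align*}
In the last line we used $2r\mu^2/\tau\le\mu/2$. Hence
\begin{equation}\label{eq.sub}
\diver A\nabla v\ge c\tau Q,\qquad Q:=\frac{|\nabla v|^2}v+v\,\frac{\beta_k^2}{\delta^2}.
\end{equation}
Also $v=f^r$ on $\partial D$ and $e^{-\mu}u^r\le v\le u^r$. By Harnack's inequality and the gradient estimates, $\sup_{D_*}|\nabla v|\le Cv(X_0)$.

\smallskip\noindent{\bf Step 2: absorption.}
Approximate $\wt G$ by non-negative test functions in \eqref{eq.sub}. Fatou's lemma gives $\int A\nabla v\cdot\nabla\wt G\le-c\tau\int QG$, and in particular $\int QG<\infty$. Moreover
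\[
2\beta|\nabla v|/\delta\le Q+v(\beta^2-\beta_k^2)/\delta^2.
\]
So \eqref{eq.Riesz} and Lemma~\ref{lem.flux} give
\[
v(X_0)-\int f^rd\omega_0\le(C\epsilon-c\tau)\int_DQG+C\epsilon\,v(X_0)+C\max_{\partial D}f^r\int_{\{\delta\le1/k\}}\frac{\beta^2}{\delta^2}\,G.
\]
If $K_1$ is large, the first term on the right is not positive. The last term tends to $0$ as $k\to\infty$, by Lemma~\ref{lem.potential} for $A_0$. Since $\epsilon\le\tau$, we obtain
\[
\Big(\int f\,d\omega_1\Big)^r\le\frac{e^{\mu}}{1-C\epsilon}\int f^rd\omega_0\le e^{C\tau}\int f^rd\omega_0.
\]
As $q/r=1/\tau$, \eqref{eq.dual} gives $R_q(\omega_1|\omega_0)\le e^C$. We conclude with \eqref{eq.Jensen}.
\end{proof}

\subsection{From subdomains to the whole set}

\begin{lemma}\label{lem.transfer}
Let $\om$ be regular, and fix $\sK$, $c>0$ and $m\ge1$. Put $F_0=\pom$. Let $F_j$ consist of $F_{j-1}$ and of the points $X\in\om$ for which there are
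\begin{enumerate}[(i)]
\item a regular open set $D\subset\om$ that is $\sK$-stable at $X$, and
\item a Borel set $E\subset F_{j-1}\cap\partial D$ of harmonic measure $\omega^X_{I,D}(E)\ge c$.
\end{enumerate}
If $F_m=\overline\om$, then $\om$ is $\sK'$-stable at each of its points, where $\sK'$ depends only on $n,\sK,c,m$.
\end{lemma}
\begin{proof}
Let $(A_0,A_1,\Phi)$ be an $(M,\epsilon)$-perturbation on $\om$. Put $K_1=C_n\sK(C_nM)$, $q=1/(K_1\epsilon)$ and $s=\theta q$, where $\theta\in(0,1)$ will be chosen independently of $\epsilon$. We take $\sK'(M)=K_1/\theta$, so we may assume $s\ge2$.

\smallskip\noindent{\bf Step 1: one subdomain.}
Let $X,D,E$ be as in (i) and (ii). Let $P_0$ and $P_1$ be the elliptic measures of $A_0$ and $A_1^\Phi$ in $D$ with pole $X$. By \eqref{eq.restrict}, $\kappa=dP_1/dP_0$ exists and $\int\kappa^qdP_0\le2$. By Lemma~\ref{lem.segment}, $P_0(E)\ge c_1$. H\"older's inequality gives
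\begin{equation}\label{eq.onestep}
1\le\int\kappa^sdP_0\le2^\theta,\qquad
\int_E\kappa^sdP_0\ge1-2^\theta(1-c_1)^{1-\theta}\ge\frac{c_1}2,
\end{equation}
provided $\theta$ is small.

\smallskip\noindent{\bf Step 2: iteration.}
Let $f$ be bounded and continuous on $\pom$, with positive infimum. In $\om$, let $u_1$ be the solution for $A_1^\Phi$ with data $f$, and let $u_0$ be the solution for $A_0$ with data $f^{s'}$. The function
\[
W=u_1^s/u_0^{s-1}
\]
is bounded and continuous on $\overline\om$, and equals $1$ on $\pom$. Put $S=\sup W$ and $S_j=\sup_{F_j}W$. For $X,D,E$ as above,
\[
u_1(X)=\int\kappa\,W^{1/s}u_0^{1/s'}\,dP_0\le\Big(\int\kappa^sW\,dP_0\Big)^{1/s}u_0(X)^{1/s'}.
\]
Together with \eqref{eq.onestep}, this gives
\[
W(X)\le\int\kappa^sW\,dP_0\le2^\theta S-\frac{c_1}2(S-S_{j-1}).
\]
Hence $S-S_j\ge\frac{c_1}2(S-S_{j-1})-(2^\theta-1)S$. Since $S_0=1$ and $S_m=S$,
\[
0\ge(c_1/2)^m(S-1)-m(2^\theta-1)S.
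\]
Choose $\theta$ so that also $2m(2^\theta-1)\le(c_1/2)^m$. Then $S\le2$. This is \eqref{eq.dual} with exponent $s$ and $R=2$, for every pole in $\om$.
\end{proof}

\begin{proposition}\label{prop.cork}
Let $\om$ be as in Theorem~\ref{ThAHMMT}, and let $U$ be a union of components of $\om$. Then $U$ is $\sK$-stable at each of its points, where $\sK$ depends only on $n$ and the constants in the hypotheses.
\end{proposition}
\begin{proof}
{\bf Step 1: chord-arc domains.} We check the hypothesis of Lemma~\ref{lem.transfer} for a bounded chord-arc domain $D$. Let $X\in D$, and let $D'$ be given by Theorem~\ref{ThDJ}(i) for a boundary point nearest to $X$ and $r=\delta(X)$. Then $D'$ contains a ball $B(Y_0,2\lambda\delta(Y_0))$, where $\delta(Y_0)\approx r$ and $\lambda\le1/8$ is a uniform constant. By Proposition~\ref{prop.Lip} and Theorem~\ref{ThDJ}(ii), both applied to $D'$, we have $\overline B(Y_0,\lambda\delta(Y_0))\subset F_1$.

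Next, if $\overline B(Y,\lambda\delta(Y))\subset F_j$, then $\overline B(Y,\delta(Y)/2)\subset F_{j+1}$. To see this, apply Proposition~\ref{prop.Lip} to the annulus $\{\frac\lambda2\delta(Y)<|Z-Y|<\frac34\delta(Y)\}$, and take for $E$ its inner sphere.

The Harnack chain condition gives a bounded number of points $Y_0,Y_1,\dots,Y_\ell=X$ with $|Y_{i+1}-Y_i|\le\delta(Y_i)/4$. By induction, $X\in F_{\ell+1}$. So $D$ is stable at each of its points, with uniform $\sK$.

\smallskip\noindent{\bf Step 2.}
For $X\in U$, take the chord-arc domain $D$ of Theorem~\ref{ThAHMMT}. It is connected, so $D\subset U$ and $\partial D\cap\pom\subset\partial U$. By Theorem~\ref{ThDJ}(ii), $\omega^X_{I,D}(\partial U)\ge c$. Apply Step 1 and Lemma~\ref{lem.transfer} with $m=1$.
\end{proof}

\subsection{Removing the corkscrew condition}
In this subsection all elliptic measures are harmonic measures. We cut a sawtooth region out of $\om$, and add the removed cubes back as separate components.

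\begin{lemma}\label{lem.saw}
Let $\om$ be admissible and satisfy \eqref{AC}, and let $X\in\om$. There are an admissible set $\wt\om$ and a union $U$ of components of $\wt\om$ such that $X\in U\subset\om$ and $\omega_U^X(\pom)\ge1/2$. Moreover, $\wt\om$ satisfies the corkscrew condition and \eqref{AC}, and all its constants depend only on $n$ and those of $\om$.
\end{lemma}
\begin{proof}
Assume $\delta(X)=1$. Let $\tau>0$ be small; it is fixed in Step 3.

\smallskip\noindent{\bf Step 1: a set of points where $\om$ is thick.}
By \eqref{eq.Bourgain}, choose $R\ge2$ with $\omega^X(\pom\setminus B(X,R))\le\tau$. Let $E_1$ be the set of $x\in\pom$ such that $\omega^X(B(x,r))>N_1r^{n-1}$ for some $r>0$. The Vitali lemma gives $\sigma(E_1)\le C/N_1$. By \eqref{AC} we can fix $N_1$ so that $\omega^X(E_1)\le\tau$. For $\lambda>0$ consider the compact set
\[
F=\{x\in\pom\cap\overline B(X,R):\ |\om\cap B(x,r)|\ge\lambda r^n\text{ for all }0<r\le1\}.
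\]
Let $x\in\pom\cap\overline B(X,R)$ lie outside $F\cup E_1$, and let $r\le1$ be a radius for which the volume bound fails. Lemma~\ref{lem.local}, with $B=B(x,r/3)$ and $f=\1_B$, gives
\[
\omega^X(B)\le C\lambda\,\omega^X(6B)\le C\lambda N_1r^{n-1}.
\]
By the Vitali lemma, the set of such $x$ has harmonic measure at most $C\lambda N_1R^{n-1}$. We fix $\lambda$ so that this is at most $\tau$. Then
\begin{equation}\label{eq.F}
\omega^X(\pom\setminus F)\le3\tau.
\end{equation}
For small $\tau$, \eqref{eq.Bourgain} shows that $F$ meets $B(X,2)$.

\smallskip\noindent{\bf Step 2: the set $\wt\om$.}
Decompose $\R^n\setminus F$ into closed dyadic Whitney cubes $Q$, of diameter $d_Q$, with $100d_Q\le\dist(Q,F)\le400d_Q$. Let $\cW$ be the family of those that meet $\pom$. For $Q\in\cW$ pick $x_Q\in Q\cap\pom$, and set $\Delta_Q=\pom\cap B(x_Q,6d_Q)$. The sets $\Delta_Q$ miss $F$, have bounded overlap, and satisfy $\sigma(\Delta_Q)\approx d_Q^{n-1}\approx\cH(\partial Q)$. Define
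\[
U=\om\setminus\bigcup_{Q\in\cW}Q,\qquad
\wt\om=U\cup\bigcup_{Q\in\cW}{\rm int}\,Q,\qquad
\Sigma=F\cup\bigcup_{Q\in\cW}\partial Q.
\]
The cubes accumulate only at $F$. So $U$ is open, $\Sigma$ is closed and disjoint from $\wt\om$, and $\partial\wt\om\subset\Sigma$. Also $\diam\Sigma\approx\diam\pom$. We have $\dist(X,Q)>d_Q$ for all $Q\in\cW$, since otherwise $1\le2d_Q$ and $100d_Q\le d_Q+2$. In particular $X\in U$.

We claim that, for $x\in\Sigma$ and $r<\diam\Sigma$, we have $\cH(\Sigma\cap B(x,r))\approx r^{n-1}$ and $\wt\om\cap B(x,2r)$ contains a ball of radius $cr$.

First let $x\in F$. The cubes of $\cW$ that meet $B(x,r)$ have $\Delta_Q\subset B(x,2r)$, which gives the upper bound. The set $\pom\cap B(x,r/2)$ is covered by $F$ and by cubes of $\cW$ contained in $B(x,r)$, which gives the lower bound. If $r\le1$, then \eqref{eq.thin} and the definition of $F$ give a ball $B'\subset B(x,r)$ of radius $cr$ with $2B'\subset\om$. Either $B'\subset U$, or $B'$ meets a cube $Q\in\cW$. In the second case $d_Q\ge cr$ and $Q\subset B(x,2r)$, so $Q$ contains the required ball. For $1<r\le CR$ we reuse the ball found for $r=1$. For larger $r$, Ahlfors regularity gives a point of $\pom\cap B(x,r)$ at distance comparable to $r$ from $F$, and we use the cube that contains it.

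Now let $x\in\partial Q$ with $Q\in\cW$, and let $x'\in F$ be nearest to $x$. If $r\le d_Q$, then $B(x,r)$ meets a bounded number of cubes. If $r>d_Q$, then $B(x,r)\subset B(x',Cr)$. This gives the upper bound. The lower bound and the ball come from $Q$ itself if $r\le1000d_Q$, and from $B(x',r/2)\subset B(x,r)$ otherwise. The claim follows. Consequently $\partial\wt\om=\Sigma$, and $\wt\om$ is admissible and satisfies the corkscrew condition.

\smallskip\noindent{\bf Step 3: harmonic measure.}
Write $\wt\omega$ and $\wt\delta$ for the harmonic measure and the boundary distance of $\wt\om$. Let $Y\in U$, $Q\in\cW$ and $E\subset\partial Q$. Dahlberg's $L^2$ estimate \cite{Dah77} holds in the exterior of a cube (use a Kelvin transform). By the maximum principle,
\begin{equation}\label{eq.near}
\wt\omega^Y(E)\le C\Big(\frac{\cH(E)}{\dist(Y,Q)^{n-1}}\Big)^{1/2}\qquad\text{if }\dist(Y,Q)\le d_Q.
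\end{equation}
If $\dist(Y,Q)=d_Q$, then $\omega^Y(\Delta_Q)\ge c$ by \eqref{eq.Bourgain}. A second use of the maximum principle gives
\begin{equation}\label{eq.far}
\wt\omega^Y(E)\le C\Big(\frac{\cH(E)}{d_Q^{n-1}}\Big)^{1/2}\omega^Y(\Delta_Q)\qquad\text{if }\dist(Y,Q)\ge d_Q.
\end{equation}
The constants in \eqref{eq.near} and \eqref{eq.far} do not depend on $\tau$. By \eqref{eq.far} and \eqref{eq.F},
\[
\wt\omega^X(\Sigma\setminus F)\le C\sum_{Q\in\cW}\omega^X(\Delta_Q)\le C\tau.
\]
We fix $\tau$ so that this is at most $1/2$. Then $\omega^X_U(\pom)\ge1/2$.

It remains to prove \eqref{AC} for $\wt\om$. For a pole inside a cube it follows from Dahlberg's estimate. Let $Y\in U$ and $E\subset\Sigma$, and suppose that $\cH(E)\le m\,\wt\delta(Y)^{n-1}$ with $0<m\le1$. Note that $\wt\delta(Y)\le\delta(Y)$. We split $E$ into four parts.
\begin{itemize}
\item By the maximum principle, $\wt\omega^Y(E\cap F)\le\omega^Y(E\cap F)\le Cm^\theta$.
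\item A bounded number of cubes have $\dist(Y,Q)\le d_Q$. By \eqref{eq.near}, they contribute at most $Cm^{1/2}$.
\item Among the other cubes, those with $\cH(E\cap\partial Q)\le m^{1/2}d_Q^{n-1}$ contribute at most $Cm^{1/4}$, by \eqref{eq.far} and bounded overlap.
\item For the remaining cubes, $\sigma(\bigcup\Delta_Q)\le Cm^{-1/2}\cH(E)\le Cm^{1/2}\delta(Y)^{n-1}$. By \eqref{eq.far} and \eqref{AC}, they contribute at most $Cm^{\theta/2}$.
\end{itemize}
So \eqref{AC} holds for $\wt\om$ with exponent $\min\{1/4,\theta/2\}$.
\end{proof}

\begin{theorem}\label{ThStable}
Let $\om$ be admissible and satisfy \eqref{AC}. Then $\om$ is $\sK$-stable at each of its points, where $\sK$ depends only on $n$, the Ahlfors regularity constant, and the constants in \eqref{AC}.
\end{theorem}
\begin{proof}
For $X\in\om$, the set $U$ of Lemma~\ref{lem.saw} is stable at $X$ by Proposition~\ref{prop.cork}, uniformly in $X$. Apply Lemma~\ref{lem.transfer} with $m=1$ and $c=1/2$.
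\end{proof}

\section{Proof of the main theorems and corollary}

\subsection{Proof of Theorems \ref{MainTh} and \ref{ThMeasure}}
In Steps 1 and 2, $\om_0$ is admissible.

\smallskip\noindent{\bf Step 1: from $\om_0$ to $\om$.}
By Lemma~\ref{lem.open}, $\om_0$ satisfies \eqref{AC}. Theorem~\ref{ThStable} gives the first inequality in \eqref{eq.main}, with $K=\sK(M)$.

Suppose that $(D)_p$ is solvable for $L_0$ in $\om_0$, and let $s<p$ be given by Lemma~\ref{lem.open}. Let $f\in C_c(\pom)$ and let $u$ be the $L_1$-solution in $\om=\Phi(\om_0)$ with data $f$. By \eqref{eq.dual},
\[
|u(\Phi(X))|\le2\Big(\int|f\circ\Phi|^{q'}d\omega_0^X\Big)^{1/q'}\qquad\text{for }X\in\om_0.
\]
The map $\Phi^{-1}$ sends the cone $\gamma_2(\Phi(x))$ of $\om$ into the cone $\gamma_6(x)$ of $\om_0$. Therefore
\[
Nu(\Phi(x))\le C\big(\mathcal M|f\circ\Phi|^{sq'}(x)\big)^{1/(sq')}\qquad\text{for }x\in\pom_0.
\]
Since $\Phi$ changes surface measure by a bounded factor,
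\begin{equation}\label{eq.range}
(D)_t\text{ is solvable for }L_1\text{ in }\om\text{ for every }t>sq',\qquad q'\le1+2K\epsilon\le2.
\end{equation}
So the critical exponent of $L_1$ is at most $1+2K\epsilon$ times that of $L_0$. Taking $\Phi={\rm id}$ and moving from $I$ to $A_0$ in finitely many small steps, we see that these exponents are finite. For the Laplacian and $p=p_0$, we have $sq'\le(s+p_0)/2$ when $\epsilon$ is small. This proves Theorem~\ref{MainTh}(i).

\smallskip\noindent{\bf Step 2: from $\om$ to $\om_0$.}
The set $\om$ is admissible. By \eqref{eq.range}, $(D)_{2p_0}$ is solvable there for the Laplacian, with controlled constants. So Step 1 applies to $\om$ and the $(CM,C\epsilon)$-perturbation $(A_1\circ\Phi^{-1},A_0\circ\Phi^{-1},\Phi^{-1})$. After enlarging $K$, this gives the second inequality in \eqref{eq.main} and the reverse bound on the critical exponents. Theorem~\ref{ThMeasure} is proved, and so is Theorem~\ref{MainTh} for admissible sets.

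\smallskip\noindent{\bf Step 3: unbounded sets with bounded boundary.}
Let $O$ be such a set, with Ahlfors regular boundary, $0\in\partial O$ and $1/4\le\diam\partial O\le1$. The set $O'=O\cap B(0,10)$ is admissible. We claim that $(D)_p$ for the Laplacian holds in $O$ if and only if it holds in $O'$, with control of the constants.

Data carried by the sphere $\partial B(0,10)$ are handled by comparison with the ball. Let $f\ge0$ be carried by $\partial O$, let $u$ and $u'$ be its solutions in $O$ and $O'$, and let $m=\max_{|Z|=3}u(Z)$. The maximum principle gives $u\le m$ outside $B(0,3)$, and
\[
u'(Z)\le u(Z)\le u'(Z)+m\,\omega^Z_{O'}(\partial B(0,10))\qquad\text{for }Z\in O'.
\]
For $|Z|=3$ the last harmonic measure is at most $1-c$, by \eqref{eq.Bourgain}. Hence $m\le C\max_{|Z|=3}u'(Z)$, and so $m\le C\min\{\|Nu\|_p,\|Nu'\|_p\}$. Also $|Nu-Nu'|\le m$ on $\partial O$, and $Nu'\le m$ on the sphere. The claim follows.

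Now let $\om_0$ be unbounded, with $0\in\pom_0$, $\diam\pom_0=1/2$ and $\Phi(0)=0$. Replace $\Phi$ by ${\rm id}+\zeta(\Phi-{\rm id})$, where $\zeta\in C_c^\infty(B(0,3))$ equals $1$ on $B(0,2)$. This multiplies $\epsilon$ by at most a constant and does not change $\om$. After this change $\Phi(\om_0')=\om'$, so the admissible case applies. \qed

\subsection{Proof of Corollary \ref{MainCor}}
For $X\in\om_0$, the set $D=\om_0\cap B(X,3\delta(X))$ is convex and contains $B(X,\delta(X))$. So its Lipschitz character is bounded in terms of $n$. By \eqref{eq.Bourgain} in $D$, we have $\omega^X_{I,D}(\pom_0)\ge c_n$. Proposition~\ref{prop.Lip} and Lemma~\ref{lem.transfer} show that $\om_0$ is $\sK$-stable at each point, with $\sK$ depending only on $n$. In $\om_0$, $(D)_p$ is solvable for all $p>1$; see \cite[Appendix C]{FLZ}. The argument for \eqref{eq.range} finishes the proof. \qed

\appendix
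\section{Proof of Theorem \ref{ThCounter}}

In a Lipschitz graph domain, $(D)_p$ is solvable if and only if the Poisson kernel $k$ with pole at infinity satisfies $(\fint_Bk^{p'})^{1/p'}\le C\fint_Bk$ on all surface balls; see \cite[Section 2.2]{FLZ}. Taking a product with $\R^{n-2}$ does not change $k$. So we may assume that $n=2$.

For a Lipschitz function $g$ on $\R$, let $\phi$ map $\om_g=\{x+it:t>g(x)\}$ conformally onto the upper half-plane, fixing $\infty$. The Poisson kernel is $k_g(x)=|\phi'(x+ig(x))|$. Let $H$ be the Hilbert transform, normalized so that $b+iHb$ extends holomorphically to the upper half-plane. The next lemma is a form of the analytic dependence found by Coifman and Meyer \cite{CM83}. We recall the argument.

\begin{lemma}\label{lem.CM}
If $\|g'\|_\infty$ is small enough, then $\|\log k_g-Hg'\|_{\BMO}\le C\|g'\|_\infty^2$.
\end{lemma}
\begin{proof}
Put $\ell=\|g'\|_\infty$ and $\zeta(x)=x+ig(x)$. The function $\log\phi'$ has bounded imaginary part, and its boundary function $F=\log k_g-i\arctan g'$ lies in $\BMO$ \cite{Ken80}. Let $S_g$ be the singular integral with kernel $\frac1{\pi i}\zeta'(y)/(\zeta(y)-\zeta(x))$, so that $S_0=iH$. Fix $a$ below the graph. Cauchy's formula for the Hardy space functions $\log\phi'(z)/(z-a)$ and $1/(z-a)$ shows that $S_gF=F$ and $S_g1=0$, modulo constants.

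By Calder\'on's theorem \cite{Cal77}, $S_g-S_0$ has norm at most $C\ell$ on $L^2$. The $x$-derivative of its kernel is bounded by $C\ell|x-y|^{-2}$, and it annihilates constants. So it has norm at most $C\ell$ on $\BMO$. Taking real parts in $F-iHF=(S_g-S_0)F$, we get
\[
\|\log k_g-H(\arctan g')\|_{\BMO}\le C\ell\big(\|\log k_g\|_{\BMO}+\ell\big).
\]
For small $\ell$ this gives first $\|\log k_g\|_{\BMO}\le C\ell$, and then the lemma.
\end{proof}

Below, all constants are absolute, and $f_Q$ is the mean of $f$ on an interval $Q$.

\smallskip\noindent{\bf Step 1: building blocks.}
Let $\mu$ be an Ahlfors regular probability measure of dimension $9/10$ on the unit circle, and let $d(z)=\dist(z,\supp\mu)$. On the unit disc define
\[
h(z)=20\log\int(1-z\overline\xi)^{-19/20}\,d\mu(\xi).
\]
The integrand takes values in a fixed sector of opening less than $\pi$, so the modulus of the integral is comparable to $d(z)^{-1/20}$. Thus $h(0)=0$, ${\rm Im}\,h$ is bounded, and ${\rm Re}\,h=-\log d+O(1)$. In particular $(1-|z|^2)|h'(z)|\le C$.

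By \cite{AAN} (see also \cite{Smi98}), for every integer $j\ge4$ there is an inner function $I_j$ with $I_j(0)=0$ and $(1-|z|^2)|I_j'(z)|\le j^{-1}(1-|I_j(z)|^2)$. On the upper half-plane set
\[
J_j(z)=I_j(e^{ijz}),\qquad F_j=-i\,h\circ J_j=b_j+i\wt b_j.
\]
On $\R$, the function $b_j$ is uniformly bounded, $2\pi/j$-periodic and of mean zero. Also $\wt b_j=Hb_j=\log d(J_j)+O(1)$. Let $\psi_j(x)=\int_0^xb_j$. We need three properties:
\begin{enumerate}[(a)]
\item $|\psi_j|\le C/j$ and $|\psi_j(x+t)+\psi_j(x-t)-2\psi_j(x)|\le C|t|/j$;
\item $\fint_Q\exp\big(\frac12(\wt b_j-(\wt b_j)_Q)\big)\le C$ for every interval $Q$;
\item $\exp(-\wt b_j/8)$ is not integrable on $[-1,1]$.
\end{enumerate}
The first bound in (a) follows from periodicity. The second follows from ${\rm Im}\,z\,|F_j'(z)|\le C/j$ and Zygmund's theorem \cite{Zyg45}.

By L\"owner's lemma, the inner function $J_j$ pushes harmonic measure from $z$ forward to harmonic measure from $J_j(z)$. The Poisson integral of $d^{1/2}$ at a point $w$ of the disc is at most $d(w)^{1/2}+C(1-|w|)^{1/2}\le Cd(w)^{1/2}$. Let $z_Q$ be the point at height $|Q|$ above the center of $Q$. Then $\fint_Qe^{\wt b_j/2}\le Ce^{\wt b_j(z_Q)/2}$. Since $\|\wt b_j\|_{\BMO}\le C$, we have $|\wt b_j(z_Q)-(\wt b_j)_Q|\le C$, and (b) follows.

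For (c), note that $[-1,1]$ contains a period and that $I_j$ preserves Lebesgue measure on the circle. On the circle, $|\{d<r\}|\approx r^{1/10}$, so $d^{-1/8}$ is not integrable.

\smallskip\noindent{\bf Step 2: the domains.}
Put $q=p'$ and $\eta=1/(4q)$, which is small when $p$ is close to $1$. Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Define
\[
g_j(x)=\eta\,(\chi\psi_j)(x-4^j),\qquad w_j(x)=(\chi\wt b_j)(x-4^j),\qquad g=\sum_{j\ge4}g_j.
\]
Then $\|g'\|_\infty\le C\eta$. We show that $(D)_p$ is solvable in $\om_0:=\om_g$, but not in any $\om_{g-2g_j}$.

We have $H((\chi\psi_j)')=\chi\wt b_j+O(1/(1+|x|))$. This is clear for $|x|\ge3$. For $|x|\le3$, note that $H(\chi'\psi_j)$ is bounded, because $\chi'\psi_j$ is uniformly Lipschitz, and that
\[
\pi\big(H(\chi b_j)-\chi\wt b_j\big)(x)=\int_{|y-x|<10}\frac{\chi(y)-\chi(x)}{x-y}\,b_j(y)\,dy-\chi(x)\int_{|y-x|>10}\frac{\psi_j'(y)}{x-y}\,dy.
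\]
Both integrals are bounded, the second after an integration by parts. Lemma~\ref{lem.CM} now shows that, for any signs $s_j=\pm1$, the Poisson kernel $k$ of the domain above $\sum s_jg_j$ satisfies
\begin{equation}\label{eq.logk}
\log k=\eta\sum_js_jw_j+E.
\end{equation}
Here $E$ is the sum of a function bounded by $C\eta$ and a function of $\BMO$ norm at most $C\eta^2$. For small $\eta$, the John--Nirenberg inequality gives
\begin{equation}\label{eq.JN}
\fint_Qe^{2q|E-E_Q|}\le C\qquad\text{for every interval }Q.
\end{equation}

Take all signs positive, and let $w=\sum w_j$. We claim that $\fint_Qe^{(w-w_Q)/2}\le C$. If $|Q|\ge1$, this holds because $w\le C$ and $\fint_Q|w|\le C$. If $|Q|<1$, then $Q$ meets the support of at most one $w_j$. After a translation, $w=\chi(\wt b_j-m)+\chi m$ on $Q$, where $m=(\wt b_j)_Q$. Since $|m|\le C/|Q|$, the term $\chi m$ has bounded oscillation on $Q$. The other term has bounded mean, and we apply (b) with the inequality $e^{\chi\xi}\le1+e^\xi$. This proves the claim.

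By the claim, \eqref{eq.logk}, \eqref{eq.JN}, and the inequalities of Cauchy--Schwarz and Jensen,
\[
\fint_Qk^q\le Ce^{q(\log k)_Q}\le C\Big(\fint_Qk\Big)^q.
\]
So $(D)_p$ is solvable in $\om_0$.

Now take $s_j=-1$ for one index $j$. On $[4^j-1,4^j+1]$, \eqref{eq.logk} gives $e^{-w_j/8}=k^{q/2}e^{-qE/2}$. If $k$ were locally in $L^q$, the right-hand side would be integrable by \eqref{eq.JN}, contradicting (c). So $(D)_p$ fails in $\om_{g-2g_j}$.

\smallskip\noindent{\bf Step 3: the maps.}
We use an extension of Beurling--Ahlfors type. Let $\varphi$ be a smooth even mollifier supported in $[-1,1]$. For $f=\pm g_j$ put $f_t=\varphi_{|t|}*f$, $f_0=f$, and
\[
T_f(x+it)=x+if_t(x)+it\big(1+if_t'(x)\big).
\]
For $t\neq0$,
\[
\partial_xT_f=(1+if_t')-tf_t'',\qquad
\partial_tT_f=i(1+if_t')+i\partial_tf_t-t\partial_tf_t'.
\]
The three terms $tf_t''$, $\partial_tf_t$ and $t\partial_tf_t'$ vanish when $f$ is affine. By (a), the second differences of $f$ with step $t$ are $O(\eta|t|/j)$. So on $[x-|t|,x+|t|]$ the function $f$ is within $C\eta|t|/j$ of its chord, and the three terms are $O(\eta/j)$. In particular $\|\nabla T_f-I\|_\infty\le C\eta\le1/2$, and $T_f$ is a bi-Lipschitz homeomorphism of the plane.

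Let $\Phi_j=T_{-g_j}\circ T_{g_j}^{-1}$. Up to an error $O(1/j)$, its derivative at almost every point is multiplication by a number $(1-i\xi)/(1+i\xi)$ with $\xi$ real, which is a rotation. Thus $\Phi_j$ and $\Phi_j^{-1}$ are $(1+C/j)$-Lipschitz.

The map $\Phi_j$ sends $x+ig_j(x)$ to $x-ig_j(x)$. It fixes every $x+it$ with $\dist(x,\supp g_j)>|t|$, and hence the parts of the graph of $g$ that lie over the other blocks. So it maps the graph of $g$ onto the graph of $g-2g_j$. Since $\Phi_j-{\rm id}$ is bounded, $\Phi_j(\om_0)=\om_{g-2g_j}$. Taking $j$ large proves Theorem~\ref{ThCounter}. \qed

\end{document}
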